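\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\W{\mathbb{W}}
\def\F{\mathcal{F}}
\def\Cc{\mathcal{C}}
\def\1{\mathbf{1}}

\title{A second--moment proof of propagation of chaos for the one-dimensional parabolic--parabolic Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
\textbf{Abstract:} We give a short proof of the theorem of Jabir, Talay and Toma\v{s}evi\'c on the mean--field limit of the singular particle system with memory associated with the one-dimensional parabolic--parabolic Keller--Segel model. The passage to the limit uses one second--moment bound, a stopped Girsanov density and the central limit theorem for real i.i.d.\ variables.

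\noindent
\textbf{Classification:} 60K35, 60H10, 92C17.

\section{Introduction}

On the real line, the parabolic--parabolic Keller--Segel model couples a cell density $\rho$ with the concentration $c$ of an attractant emitted by the cells:
\begin{equation}\label{KS}
\partial_t\rho=\partial_x\big(\tfrac12\partial_x\rho-\chi\rho\,\partial_xc\big),
\qquad
\partial_tc=\tfrac12\partial_x^2c-\lambda c+\rho .
\end{equation}
As in the theorems of \cite{JTT}, we take $\chi=1$, $\lambda=0$ and $c_0'\equiv0$. Then $\partial_xc(t,\cdot)=\int_0^tK_{t-s}\star\rho_s\,ds$, where
\[
K_t(z):=\frac{-z}{\sqrt{2\pi}\,t^{3/2}}\,e^{-z^2/(2t)}
\]
is the derivative of the heat kernel. Talay and Toma\v{s}evi\'c \cite{TT} represent \eqref{KS} by the non-linear SDE
\begin{equation}\label{NLSDE}
dX_t=\bar b_t(X_t)\,dt+dW_t,\qquad
\bar b_t:=\int_0^tK_{t-s}\star\rho_s\,ds,\qquad
\rho_s=\mathcal L(X_s),
\end{equation}
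and show that it is well--posed.

Jabir, Talay and Toma\v{s}evi\'c \cite{JTT} prove that the corresponding particle system, with no cut-off, propagates chaos towards \eqref{NLSDE}. Their argument is by compactness. They remove the drifts of a few particles by partial Girsanov transforms, which they bound uniformly in $N$ by means of two exponential estimates. They then pass to the limit in the singular martingale problem with the help of four--particle empirical measures, and conclude by the uniqueness result of \cite{TT}. Partial transforms have since been applied to Markovian singular kernels in \cite{T23,CRT}. For systems with memory, Fournier and Toma\v{s}evi\'c \cite{FT} study the planar model and Le Meur \cite{LeMeur} obtains rates for Lipschitz kernels. We know of no later proof of the theorem of \cite{JTT} by a different method.

Another classical approach compares the particle system with $N$ independent copies of the limit process. Sznitman \cite{Sznitman} and Shiga and Tanaka \cite{ST} study fluctuations in this way, and Jabin and Wang \cite{JW} and Lacker \cite{Lacker18} treat bounded interactions. The works closest to this note are those of Jabir \cite{Jabir} and of Hao, Zhang and Zhao \cite{HZZ}, who carry out the comparison on short time intervals, as we do. Both need a sub-Gaussian bound, uniform in $N$, for the fluctuation of the empirical drift. It is a hypothesis in \cite{Jabir}. In \cite{HZZ} it is derived, for Markovian kernels, from Khasminskii estimates and concentration in Hilbert spaces. The entropy hierarchy of Lacker \cite{Lacker23} also requires square--exponential integrability. Square integrable Markovian kernels are handled by Bresch, Duerinckx and Jabin \cite{BDJ} through a quite different duality method.

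The purpose of this note is to show that a second moment suffices for this comparison. We stop the Girsanov density when the bracket of its logarithm reaches a level $R$, and we let $N\to\infty$ \emph{before} $R\to\infty$. Gaussian tails are then needed only in the limit $N\to\infty$, where the central limit theorem provides them. This step, which we have not seen elsewhere, replaces the partial transforms, the exponential estimates uniform in $N$, the compactness argument on path space and the identification of the limit. Uniqueness for \eqref{NLSDE} becomes a consequence of the proof. The argument gives no rate of convergence, and neither does \cite{JTT}.

Section~\ref{sec:main} contains the statements, Section~\ref{sec:prel} the estimate on the kernel, and Section~\ref{sec:proofs} the proofs of the theorems. The Appendix gives a short construction of a solution to \eqref{NLSDE}, so that no result of \cite{JTT} or \cite{TT} is used.

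Throughout, $0<T<\infty$ is fixed, $\Cc:=C([0,T];\R)$, and $\rho_0$ is any probability measure on $\R$.

\section{Main results}\label{sec:main}

For $x,y\in\Cc$ and $\mathbf x=(x^1,\dots,x^N)\in\Cc^N$ set
\[
b_t(x,y):=\1_{\{x_t\neq y_t\}}\int_0^tK_{t-s}(x_t-y_s)\,ds,
\qquad
B^i_t(\mathbf x):=\frac1N\sum_{j\neq i}b_t(x^i,x^j).
\]
When $x_t\ne y_t$ the integrand is bounded, because $y$ is continuous. Thus $B=(B^1,\dots,B^N)$ is defined everywhere. The particle system $X=(X^1,\dots,X^N)$ is
\begin{equation}\label{PS}
\begin{cases}
dX^i_t=B^i_t(X)\,dt+dW^i_t,\qquad 1\le i\le N,\quad t\le T,\\
X_0^1,\dots,X_0^N\ \text{i.i.d.\ with law $\rho_0$, independent of $W$},
\end{cases}
\end{equation}
where $W$ is an $N$-dimensional Brownian motion. Let $\W$ be the law on $\Cc$ of a Brownian motion with initial law $\rho_0$.

\begin{theorem}\label{th:ex}
For each $N\ge1$, the system \eqref{PS} has a weak solution such that $\int_0^T|B_t(X)|^2dt<\infty$ a.s. All such solutions have the same law $\Q^N$, which is equivalent to $\W^{\otimes N}$.
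\end{theorem}

This is \cite[Theorem 1 and Corollary 1]{JTT}. It concerns a fixed $N$, and our proof is a condensed form of the original one.

Solutions to \eqref{NLSDE} are understood as in \cite{JTT}.

\begin{definition}
A probability measure $\Q$ on $\Cc$ solves the martingale problem (MPKS) when:
\begin{enumerate}[(i)]
\item its marginal at time $0$ is $\rho_0$;
\item for some constant $C_T>0$ and all $0<t\le T$, its marginal at time $t$ has a density $\rho_t$ with $\|\rho_t\|_{L^2(\R)}\le C_T\,t^{-1/4}$;
\item with $\bar b$ as in \eqref{NLSDE}, the process $f(x_t)-f(x_0)-\int_0^t(\bar b_sf'+\frac12f'')(x_s)\,ds$ is a $\Q$-martingale for all $f\in C_b^2(\R)$.
\end{enumerate}
\end{definition}

A solution exists; see \cite{TT} or Proposition~\ref{prop:limit} in the Appendix.

\begin{theorem}\label{th:chaos}
Let $\Q$ solve (MPKS). For every sequence of Borel sets $\Gamma_N\subset\Cc^N$,
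\begin{equation}\label{contiguity}
\Q^{\otimes N}(\Gamma_N)\to0\quad\Longrightarrow\quad\Q^N(\Gamma_N)\to0 .
\end{equation}
In particular, the empirical measure $\mu^N=\frac1N\sum_{i=1}^N\delta_{X^i}$ of \eqref{PS} converges in probability to $\Q$, for the weak topology of probability measures on $\Cc$, and $\Q$ is the only solution to (MPKS).
\end{theorem}

The convergence of $\mu^N$ is the main theorem of \cite{JTT} (Theorem 2 there, where $\rho_0$ is assumed to have a density).

Property \eqref{contiguity} is Le Cam's contiguity. For regular interactions it is known in the statistical literature \cite{DH,NPK}. We deduce it from the tightness under $\Q^N$ of one real variable, the bracket of the log--likelihood ratio. This reduction is classical \cite[Chapter V]{JS}, and we reprove the little that is needed. The heart of the proof is Lemma~\ref{lem:tail} below.

\section{Preliminaries}\label{sec:prel}

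The kernel enters the proofs of both theorems only through the following lemma. The bound on $\|K_t\|_{L^4}$ behind it is also used in \cite{JTT}.

\begin{lemma}\label{lem:kernel}
Let $t,a>0$. Let $(\xi_s)_{0<s<t}$ be a measurable real process such that each $\xi_s$ has a density with $L^2$-norm at most $a\,s^{-1/4}$. Then, for a universal constant $C_0$,
\[
\E\Big(\int_0^t|K_{t-s}(\xi_s)|\,ds\Big)^2\le C_0\,a .
\]
\end{lemma}

\begin{proof}
Since $K_t(z)=t^{-1}K_1(z/\sqrt t)$, we have $\|K_t\|_{L^4}=\|K_1\|_{L^4}\,t^{-7/8}$. The Cauchy--Schwarz inequality gives $\E[K_{t-s}(\xi_s)^2]\le a\,s^{-1/4}\|K_{t-s}\|_{L^4}^2$. By Minkowski's inequality, the left-hand side in the statement is at most
\[
a\,\|K_1\|_{L^4}^2\Big(\int_0^t\frac{ds}{(t-s)^{7/8}\,s^{1/8}}\Big)^2 .
\]
The last integral is finite and does not depend on $t$.
\end{proof}

We also recall the form in which we use Girsanov's theorem. From now on $X$ is the canonical process on $\Cc^N$, and $(\F_t)$ is its filtration augmented by the $\W^{\otimes N}$-null sets. For a progressively measurable $\R^N$-valued functional $\beta$ with $\int_0^T|\beta_t|^2dt<\infty$ $\W^{\otimes N}$-a.s., put
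\[
D^\beta:=\exp\Big\{\int_0^T\beta_t\cdot dX_t-\frac12\int_0^T|\beta_t|^2dt\Big\}.
\]
\begin{enumerate}[label=(G\arabic*)]
\item Suppose that $[0,T]$ can be split into finitely many intervals $I$ with $\E_{\W^{\otimes N}}\exp\{\frac12\int_I|\beta_t|^2dt\}<\infty$. Then $D^\beta\,\W^{\otimes N}$ is the law of a weak solution to $dX_t=\beta_t(X)dt+dW_t$, $X_0\sim\rho_0^{\otimes N}$. See \cite[Chapter 3, Theorem 5.1 and Corollary 5.14]{KS}.
\item Any weak solution to this equation with $\int_0^T|\beta_t(X)|^2dt<\infty$ a.s.\ has law $D^\beta\,\W^{\otimes N}$. Indeed, removing the drift until $\int_0^t|\beta_s|^2ds$ reaches $n$ shows that the two measures agree on $\{\int_0^T|\beta_t|^2dt<n\}$, and one lets $n\to\infty$. This is the argument of \cite[Chapter 5, Proposition 3.10]{KS}.
\end{enumerate}

\section{Well--posedness and propagation of chaos}\label{sec:proofs}

\subsection{Well--posedness: Proof of Theorem \ref{th:ex}}

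Fix $N$ and work under $\W^{\otimes N}$. Let $r<t$ and $i\ne j$. Given $\F_r$ and the whole path $X^j$, each $\xi_s:=X^i_t-X^j_s$ is Gaussian with variance $t-r$, so its density has $L^2$-norm at most $(t-r)^{-1/4}$. Lemma~\ref{lem:kernel} thus applies conditionally with $a=T^{1/4}(t-r)^{-1/4}$. Since $|B_t|^2\le\frac1N\sum_i\sum_{j\ne i}b_t(X^i,X^j)^2$, we get
\[
\E\big[\,|B_t|^2\,\big|\,\F_r\big]\le NC_0T^{1/4}(t-r)^{-1/4}.
\]
Choose $\eta>0$ with $NC_0T^{1/4}\int_0^\eta u^{-1/4}du\le1$, and let $I\subset[0,T]$ be an interval of length at most $\eta$. As in Khasminskii's lemma, conditioning successively at times $t_{k-1},\dots,t_1,\inf I$ gives
\[
\E\Big(\int_I|B_t|^2dt\Big)^k
=k!\int_{\{t_1<\dots<t_k\}\cap I^k}\E\big[|B_{t_1}|^2\cdots|B_{t_k}|^2\big]\,dt_1\cdots dt_k\le k!\,.
\]
Hence $\E\exp\{\frac12\int_I|B_t|^2dt\}\le2$. The theorem follows from (G1) and (G2), with $\Q^N=D^B\,\W^{\otimes N}$. \qed

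\subsection{A stopped Girsanov transform}

Let $\Q$ solve (MPKS), and put $\sigma^2:=C_0C_T$. Fix $0<t\le T$ and $x\in\Cc$, and apply Lemma~\ref{lem:kernel} to $\xi_s=x_t-y_s$, where $y$ has law $\Q$. Using Fubini's theorem and $\Q\{y:y_t=x_t\}=0$, we obtain
\begin{equation}\label{moments}
\int b_t(x,y)\,\Q(dy)=\bar b_t(x_t),\qquad\int b_t(x,y)^2\,\Q(dy)\le\sigma^2 .
\end{equation}
In particular $|\bar b|\le\sigma$.

Write $\P^N:=\Q^{\otimes N}$. In the rest of this section, $\E$ is the expectation under $\P^N$. By (iii) and L\'evy's characterization, the processes $\bar W^i_t:=X^i_t-X^i_0-\int_0^t\bar b_u(X^i_u)du$ are independent Brownian motions under $\P^N$. Set
\[
\Delta^i_t:=B^i_t(X)-\bar b_t(X^i_t),\qquad
M_t:=\sum_{i=1}^N\int_0^t\Delta^i_u\,d\bar W^i_u,\qquad
A_t:=\langle M\rangle_t=\sum_{i=1}^N\int_0^t(\Delta^i_u)^2du,
\]
the dependence on $N$ being understood. By (G2), $\Q^N$ and $\P^N$ both have positive densities with respect to $\W^{\otimes N}$. Their quotient is
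\[
\frac{d\Q^N}{d\P^N}=Z_T,\qquad\text{where}\quad Z_t:=e^{M_t-A_t/2}.
\]
The positive local martingale $Z$ satisfies $\E Z_T=1$, so it is a martingale.

\begin{lemma}\label{lem:stop}
For $R>0$ let $\tau_R:=T\wedge\inf\{t:A_t\ge R\}$. Then
\[
\forall\,\Gamma\in\F_{\tau_R},\qquad\Q^N(\Gamma)\le e^{R/2}\,\P^N(\Gamma)^{1/2}.
\]
\end{lemma}

\begin{proof}
We have $Z^2=e^{A}\,e^{2M-2A}$, where $e^{2M-2A}$ is a positive local martingale starting from $1$. As $A_{\tau_R}\le R$, this gives $\E Z_{\tau_R}^2\le e^R$. Now apply the Cauchy--Schwarz inequality to $\Q^N(\Gamma)=\E[Z_{\tau_R}\1_\Gamma]$.
\end{proof}

\subsection{Propagation of chaos: Proof of Theorem \ref{th:chaos}}

\subsubsection{Tightness of the bracket}

We first estimate the increments of $A$ under $\P^N$, where the particles are independent.

\begin{lemma}\label{lem:tail}
Let $0\le s<t\le T$ with $h:=t-s\le1/(16\sigma^2)$. For every $R\ge1$,
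\[
\limsup_{N\to\infty}\ \P^N(A_t-A_s\ge R)\le\sqrt2\,e^{4-4R}.
\]
\end{lemma}

\begin{proof}
The function $\psi(a):=(a-R+1)^+$ is convex, and for $a\ge0$,
\[
\1_{\{a\ge R\}}\le\psi(a)\le e^{4(a-R+1)},\qquad\psi(a)=a-\min(a,R-1).
\]
The increment $A_t-A_s$ is the average of $hN(\Delta^i_u)^2$ over $1\le i\le N$ and $u\in[s,t]$. Use Jensen's inequality and exchangeability, and then condition on $X^1=x$:
\begin{equation}\label{jensen}
\P^N(A_t-A_s\ge R)\le\E\,\psi(A_t-A_s)\le\frac1h\int_s^t\!\int_{\Cc}\E\,\psi\big(hS_N(u,x)^2\big)\,\Q(dx)\,du,
\end{equation}
where
\[
S_N(u,x):=\frac1{\sqrt N}\Big(\sum_{j=2}^Nb_u(x,X^j)-N\,\bar b_u(x_u)\Big).
\]

Fix $(u,x)$. By \eqref{moments}, the real variables $b_u(x,X^j)$ are i.i.d., with mean $m=\bar b_u(x_u)$ and variance $v$ satisfying $m^2+v\le\sigma^2$. By the central limit theorem, $S_N$ converges in law to $\sqrt v\,G$, where $G$ is standard Gaussian. Moreover
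\[
\E S_N^2=\frac{(N-1)v+m^2}{N}\longrightarrow v .
\]
Since $a-\psi(a)$ is bounded and continuous on $[0,\infty)$, and $4hv\le\frac14$, it follows that
\[
\lim_{N\to\infty}\E\,\psi(hS_N^2)=\E\,\psi(hvG^2)\le e^{4-4R}\,\E\,e^{G^2/4}=\sqrt2\,e^{4-4R}.
\]
Finally, $\E\,\psi(hS_N^2)\le h\,\E S_N^2\le h\sigma^2$ for all $N$, $u$ and $x$. Dominated convergence in \eqref{jensen} ends the proof.
\end{proof}

We now transfer this bound to the interacting system. Set
\[
\ell(t):=\lim_{R\to\infty}\ \limsup_{N\to\infty}\ \Q^N(A_t\ge R),
\]
and let $s<t$ be as in Lemma~\ref{lem:tail}. The event $\{A_s<R,\ A_t\ge2R\}$ belongs to $\F_{\tau_{2R}}$, because it is unchanged when $A$ is replaced by the stopped process $A_{\cdot\wedge\tau_{2R}}=\min(A,2R)$. By Lemma~\ref{lem:stop},
\[
\Q^N(A_t\ge2R)\le\Q^N(A_s\ge R)+e^{R}\,\P^N(A_t-A_s\ge R)^{1/2}.
\]
By Lemma~\ref{lem:tail}, the upper limit in $N$ of the last term is at most $2^{1/4}e^{2-R}$. Letting $R\to\infty$ gives $\ell(t)\le\ell(s)$. Since $\ell(0)=0$, finitely many such steps yield $\ell(T)=0$.

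\subsubsection{Convergence}

Suppose that $\P^N(\Gamma_N)\to0$. On $\{A_T<R\}$ we have $\tau_R=T$, so $\Gamma_N\cap\{A_T<R\}\in\F_{\tau_R}$. By Lemma~\ref{lem:stop},
\[
\Q^N(\Gamma_N)\le\Q^N(A_T\ge R)+e^{R/2}\,\P^N(\Gamma_N)^{1/2}.
\]
Letting $N\to\infty$ and then $R\to\infty$, we get $\limsup_N\Q^N(\Gamma_N)\le\ell(T)=0$. This proves \eqref{contiguity}.

Let $d$ be a metric for the weak topology, let $\varepsilon>0$, and take $\Gamma_N=\{d(\mu^N,\Q)>\varepsilon\}$. The law of large numbers for empirical measures gives $\P^N(\Gamma_N)\to0$, hence $\Q^N(\Gamma_N)\to0$. Thus the law of $\mu^N$ under $\Q^N$ converges to $\delta_\Q$. As $\Q^N$ does not depend on the chosen solution $\Q$, that solution is unique. \qed

\section{Appendix}

The next result is due to Talay and Toma\v{s}evi\'c \cite{TT} when $\rho_0$ has a density. We prove it only to keep the note self-contained. The use of Pinsker's inequality to obtain a contraction follows \cite{Lacker18}.

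\begin{proposition}\label{prop:limit}
The problem (MPKS) has a solution.
\end{proposition}

\begin{proof}
For a bounded Borel function $\beta$ on $[0,T]\times\R$, let $\W^\beta=D^\beta\,\W$ be the law of the solution to $dX_t=\beta_t(X_t)dt+dW_t$, $X_0\sim\rho_0$, and let $\E^\beta$ be the corresponding expectation. Since $\E_\W(D^\beta)^2\le e^{T\|\beta\|_\infty^2}$, the Cauchy--Schwarz inequality gives
\[
|\E^\beta f(X_t)|\le e^{T\|\beta\|_\infty^2/2}\,t^{-1/4}\,\|f\|_{L^2(\R)} .
\]
So $\W^\beta$ satisfies (i) and (ii), and Lemma~\ref{lem:kernel} allows us to define
\[
(\Phi\beta)_t(z):=\int_0^t\E^\beta K_{t-s}(z-X_s)\,ds .
\]
If $\Phi\beta=\beta$, then $\W^\beta$ also satisfies (iii). It remains to find a fixed point.

As $K$ solves the heat equation, It\^o's formula gives $d_sK_{t-s}(z-X_s)=-K'_{t-s}(z-X_s)\,dX_s$ for $s<t$. Taking expectations and integrating in $s$, we get
\begin{equation}\label{Phi}
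(\Phi\beta)_t(z)=t\,(K_t\star\rho_0)(z)-\int_0^t(t-r)\,\E^\beta\big[K'_{t-r}(z-X_r)\,\beta_r(X_r)\big]\,dr .
\end{equation}
Here $|tK_t|\le1$ and $|tK_t'|\le t^{-1/2}$, which also justifies the use of Fubini's theorem. For $\gamma>0$ put $\|\beta\|_{(\gamma)}:=\sup_{t,z}e^{-\gamma t}|\beta_t(z)|$. From $\int_0^t(t-r)^{-1/2}e^{\gamma r}dr\le\sqrt{\pi/\gamma}\,e^{\gamma t}$ we deduce
\[
\|\Phi\beta\|_{(\gamma)}\le1+\sqrt{\pi/\gamma}\,\|\beta\|_{(\gamma)} .
\]
Hence $\Phi$ preserves the set $\mathcal B:=\{\beta:\|\beta\|_{(4\pi)}\le2\}$. This set is complete for each of the equivalent norms $\|\cdot\|_{(\gamma)}$, and its elements are bounded by $L:=2e^{4\pi T}$.

Let $\beta,\tilde\beta\in\mathcal B$. On $\F_r$, the relative entropy of $\W^\beta$ with respect to $\W^{\tilde\beta}$ is $\frac12\E^\beta\int_0^r(\beta_u-\tilde\beta_u)^2(X_u)\,du$. By Pinsker's inequality,
\[
|\E^\beta f(X_r)-\E^{\tilde\beta}f(X_r)|\le\|f\|_\infty\,\sqrt T\,e^{\gamma r}\,\|\beta-\tilde\beta\|_{(\gamma)} .
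\]
Inserting this in \eqref{Phi} gives
\[
\|\Phi\beta-\Phi\tilde\beta\|_{(\gamma)}\le(1+L\sqrt T)\,\sqrt{\pi/\gamma}\ \|\beta-\tilde\beta\|_{(\gamma)} .
\]
For large $\gamma$, the map $\Phi$ is a contraction of $\mathcal B$, and so it has a fixed point.
\end{proof}

\end{document}
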